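\documentclass[11pt]{amsart}
\usepackage[margin=1.0in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\BP}{\mathbb{P}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\Em}{\mathsf{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\OP}{O_{\BP}(1)}

\title[A short proof of the fluctuation theorem]{A short proof of the fluctuation theorem for particle-based stochastic reaction-diffusion models}
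\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Heldman, Isaacson, Ma and Spiliopoulos showed that the fluctuations of particle-based stochastic reaction-diffusion models about their mean-field limit are governed by a linear equation with Gaussian noise. We give a short proof, for the same reaction networks and in the same weighted Sobolev space. Up to a vanishing error, the fluctuation process is a fixed continuous linear function of its initial value and its martingale part, so the result follows from the martingale central limit theorem. No moment assumption on the particles is needed. We also correct the hypothesis at time zero: the fluctuation processes are relatively compact if and only if their initial values are tight, and boundedness alone gives the result in a coarser norm.
\end{abstract}

\maketitle

\section{Introduction}
This work concerns the central limit theorem for particle-based stochastic reaction-diffusion (PBSRD) models, in which molecules perform Brownian motions in $\R^d$ and react, singly or in pairs, at rates that depend on their positions. As the system size $\gamma$ grows, the molar concentrations $\mu_t$ approach the solution $\bar\mu_t$ of a nonlocal reaction-diffusion system \cite{IMS}; see \cite{LLN,PV} for related limits. Heldman, Isaacson, Ma and Spiliopoulos \cite{HIMS} found the next term. Their main theorem states that
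\[
\Xi_t=\sqrt\gamma\,(\mu_t-\bar\mu_t)
\]
converges in law, in the dual of a weighted Sobolev space, to the solution of the linearized system driven by a Gaussian martingale.

The proof in \cite{HIMS}, which is the only one we know, follows the Hilbert space method of Fernandez and M\'el\'eard \cite{FM,Mel}. It obtains moment bounds from a forward equation in Fock space. It then proves an energy estimate for $\Xi$, using It\^o's formula, Hilbert--Schmidt embeddings and a separate calculation for each type of reaction. Finally it verifies Aldous's criterion, identifies the limit points, and proves uniqueness. This takes sixteen lemmas and theorems and two appendices. The same scheme is used for other models in \cite{Rem} and, recently, in \cite{Hub}.

We replace it by one deterministic estimate. The process $\Xi$ solves an exactly linear equation with random coefficients, and this equation can be solved path by path with the heat semigroup. The resulting bound, Lemma~\ref{L:linear}, gives the a priori estimate for $\Xi$, existence and uniqueness for the limit equation, and continuity of the solution as a function of the noise. Only the noise needs a limit theorem, and Doob's inequality reduces that to finite dimensions. All reaction types are treated together, because every product is placed at a random affine function of the reactant positions. We use no result of \cite{HIMS}, and from \cite{IMS} only the existence of $\bar\mu$.

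Most of the ingredients have a history. Writing fluctuations as a continuous image of a martingale is the classical argument for well-mixed reaction networks \cite[Chapter~11]{EK}. Kotelenez \cite{Kot86,Kot88} used semigroups and mild solutions for lattice models of reaction and diffusion, and \cite{CDFM} develops a pathwise approach to McKean--Vlasov systems that goes back to Tanaka. Subtracting an additive noise is a standard device for stochastic PDEs. The exact linearization of a quadratic term about the average of two solutions is used by Norris \cite{Nor} for Kac's model. Summing quadratic variations by Parseval's identity for $\delta_x$ is taken from \cite{FM,Mel}. Our contribution is to combine these ideas for PBSRD models by means of three short arguments: the affine estimate of Lemma~\ref{L:affine}, the bound on initial moments in Lemma~\ref{L:initial}, and the exchange of arguments in \eqref{eq:swap}.

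One correction to the statement is unavoidable. In \cite{HIMS} the initial fluctuations are assumed only to be bounded in the space where compactness is asserted. This implies neither compactness nor uniqueness of the limit point, even at $t=0$ (Remark~\ref{R:counter}). We prove these two conclusions under the conditions that are necessary and sufficient for them, namely tightness and convergence in law of $\Xi_0$. Under boundedness alone we prove compactness in a coarser norm, with the same description of the limit points.

Section~\ref{S:example} outlines the argument for the reaction $A+B\leftrightarrows C$. Sections~\ref{S:notation} and~\ref{S:assumptions} fix the notation and the assumptions, and Section~\ref{S:main} states the theorem. Section~\ref{S:sobolev} contains the two deterministic lemmas and Section~\ref{S:proof} the proof. The appendix, which the main proof does not use, treats initial fluctuations that are only bounded.

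\section{Summary of the argument for the $A+B\leftrightarrows C$ reaction}\label{S:example}
Let an $A$ at $x$ and a $B$ at $y$ bind at rate $K(x,y)/\gamma$ and produce a $C$ at $\alpha x+(1-\alpha)y$. Diffusion and unbinding contribute a linear term $\mathsf L\mu$ to the drift of $\mu=(\mu^A,\mu^B,\mu^C)$. Tested against $f=(f_A,f_B,f_C)$, binding contributes
\[
\la f,\mathsf b(\mu,\mu)\ra=\iint K(x,y)\big[f_C(\alpha x+(1-\alpha)y)-f_A(x)-f_B(y)\big]\mu^A(dx)\mu^B(dy),
\]
where we take the bilinear map $\mathsf b$ to be symmetric. Hence, for a martingale $M$,
\[
\Xi_t=\Xi_0+\int_0^t\big(\mathsf L\Xi_s+\mathsf b(\mu_s+\bar\mu_s,\Xi_s)\big)ds+M_t .
\]
The martingale has two more derivatives than the theorem asks of $\Xi$, and $\mathsf b(\nu,\cdot)$ is a bounded operator when $\nu$ is a measure with a suitable moment. So $\Xi-M$ solves a heat equation with a bounded perturbation, and Gronwall's inequality bounds $\Xi$. It remains to replace $\mu_s+\bar\mu_s$ by $2\bar\mu_s$. If $\xi$ is a finite combination of point masses, then $\mathsf b(\mu_s-\bar\mu_s,\xi)=\gamma^{-1/2}\mathsf b(\xi,\Xi_s)\to0$. Such $\xi$ are dense, and this is enough.

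\section{Notation and preliminary definitions}\label{S:notation}
A particle is a point of $\hat P=\R^d\times\{1,\dots,J\}$, recording its position and species. Norms, derivatives and affine operations act on the position. Functions $f=(f_j)$ and measures $\nu=(\nu^j)$ on $\hat P$ are $J$-tuples, and $\la f,\nu\ra=\sum_j\int f_j\,d\nu^j$. Species $j$ has diffusivity $D_j>0$, and $\cL f=(D_j\Delta f_j)_j$.

Fix an integer $\Gamma>d/2+3$ and a number $a>d/2$. These include the values in \cite{HIMS}, which are $\Gamma=2D+2$ and $a=D$ with $D=1+\lceil d/2\rceil$. Put
\[
v(x)=(1+|x|^2)^{1/2},\qquad w=v^a,\qquad |\nu|_w=\la w,|\nu|\ra .
\]
Let $W^k=(W_0^{k,a})^J$ be the completion of $C_c^\infty(\hat P)$ for the norm
\begin{equation}\label{eq:norm}
\Big(\sum_{|\beta|\le k}\int_{\hat P}\frac{|\partial^\beta f(x)|^2}{1+|x|^{2a}}\,dx\Big)^{1/2},
\end{equation}
and let $W^{-k}=(W^{-k,a})^J$ be its dual. We write $C_b^k$ for the functions with bounded continuous derivatives up to order $k$. The horizon $T<\infty$ is fixed, and $\DD(V)$ is the Skorokhod space of paths $[0,T]\to V$.

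There are finitely many reactions. Reaction $\ell$ has $n_\ell\in\{1,2\}$ reactants, at most two products, and a rate kernel $K_\ell\ge0$. Let $\alpha^{(\ell)}$ be the multi-index that counts its reactants by species. For $\mathbf x=(x_i)\in\hat P^{n_\ell}$, set $\kappa_\ell(\mathbf x)=K_\ell(\mathbf x)/\alpha^{(\ell)}!$ if the species of the $x_i$ are those of the reactants in nondecreasing order, and $\kappa_\ell(\mathbf x)=0$ otherwise. The $r$th product has a prescribed species and the position
\begin{equation}\label{eq:place}
y_r^\eta=\sum_{i\le n_\ell}\theta_{ri}x_i+z_r+\eta u_r .
\end{equation}
Here $\eta\in[0,1]$ is a mollification parameter, $\theta_{ri}\in\R$, and $z_r,u_r\in\R^d$. The mark $(\theta,z,u)$ is drawn afresh at each occurrence, from a law that depends only on $\ell$. We write $\Em$ for the average over the mark.

\begin{definition}
The change in a test function caused by reaction $\ell$ is
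\[
\sigma^\eta_\ell f(\mathbf x)=\sum_rf(y_r^\eta)-\sum_if(x_i).
\]
For a measure $\nu$ and a family $F=(F_\ell)$ of functions of $\mathbf x$ and the mark, let
\[
\cR[\nu](F)=\sum_\ell\int\kappa_\ell\,\Em F_\ell\;d\nu^{\otimes n_\ell}.
\]
If $\nu=\gamma^{-1}\sum_i\delta_{X_i}$, then $\tilde\cR[\nu](F)$ is the same expression with $\nu^{\otimes2}$ replaced by $\gamma^{-2}\sum_{i\ne i'}\delta_{(X_i,X_{i'})}$.
\end{definition}

\begin{definition}
Let $\cA f=\sum_{\ell:\,n_\ell=1}\kappa_\ell\,\Em\sigma^0_\ell f$. Let $\cB f(x,x')$ be the symmetric part of the function $\sum_{\ell:\,n_\ell=2}\kappa_\ell\,\Em\sigma^0_\ell f$ on $\hat P^2$, and for a signed measure $\nu$ let $\cB_\nu f=\int\cB f(x,\cdot)\,\nu(dx)$.
\end{definition}

With these definitions,
\begin{equation}\label{eq:sym}
\cR[\nu](\sigma^0f)=\la\cA f+\cB_\nu f,\nu\ra,\qquad \la\cB_\nu f,\nu'\ra=\la\cB_{\nu'}f,\nu\ra .
\end{equation}

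\section{Previous results and assumptions}\label{S:assumptions}
Let $\zeta=(1/\gamma,\eta)\in(0,1)^2$. Between reactions the particles diffuse independently with generator $\cL$. Each ordered $n_\ell$-tuple $\mathbf x$ of distinct particles undergoes reaction $\ell$ at rate $\gamma^{1-n_\ell}\kappa_\ell(\mathbf x)$. In particular, two reactants of the same species react at total rate $K_\ell/\gamma$ and are listed in random order, as in the drift formulas of \cite{HIMS}. The concentration $\mu^\zeta_t$ gives mass $1/\gamma$ to each particle. We work with a filtration $(\cF_t)$ for which $\mu_0^\zeta$ is $\cF_0$-measurable, and we often omit the superscript $\zeta$.

\subsection{Assumptions on the reactions}
\begin{assumption}\label{A:kernel}
Each $K_\ell$ belongs to $C_b^\Gamma$ and is symmetric in reactants of the same species.
\end{assumption}

\begin{assumption}\label{A:place}
In \eqref{eq:place}, $\theta$ takes finitely many values, $|u_r|\le1$, and $\Em|z_r|^{2a+1}<\infty$.
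\end{assumption}

This covers the four placement densities of \cite{HIMS}, which are the laws of
\[
\begin{array}{ll}
S_i\to S_j:& x_1+\eta u,\\
S_i+S_k\to S_j:& \alpha x_1+(1-\alpha)x_2+\eta u,\\
S_i+S_k\to S_j+S_r:& (x_1,x_2)+\eta(u,u')\ \text{ or }\ (x_2,x_1)+\eta(u,u'),\text{ chosen at random},\\
S_i\to S_j+S_k:& (x_1+(1-\alpha)Z+\eta u,\ x_1-\alpha Z+\eta u).
\end{array}
\]
Here $\alpha$ takes finitely many values, and $u,u'$ are drawn, up to sign, from a mollifier supported in the unit ball. The separation $Z$ has the density called $\rho$ in \cite{HIMS}, where it is assumed to have a moment of order $8D\ge2a+1$.

\begin{assumption}\label{A:mass}
There is a constant $C_\circ$ such that $\la1,\mu_t^\zeta\ra\le C_\circ$ for all $t$ and $\zeta$.
\end{assumption}

This bound, also assumed in \cite{HIMS}, rules out sources $\emptyset\to\cdots$ of positive rate, so nothing was lost in taking $n_\ell\ge1$. Below, $C$ is a constant that may depend on $T$ and on the model, but not on $\zeta$. Assumption~\ref{A:place} gives
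\begin{equation}\label{eq:growth}
v(y_r^\eta)\le C\,v(z_r)\max_iv(x_i),\qquad 0\le\eta\le1 .
\end{equation}

\subsection{Process level description}
For fixed $\zeta$ the number of particles and the total reaction rate are bounded. For $f\in C^2$ with $|f|\le Cv^{2a+1}$, It\^o's formula therefore gives
\begin{equation}\label{eq:ito}
\la f,\mu_t\ra=\la f,\mu_0\ra+\int_0^t\Big(\la\cL f,\mu_s\ra+\tilde\cR[\mu_s](\sigma^\eta f)\Big)ds+\gamma^{-1/2}M_t(f),
\end{equation}
where $M(f)$ is a local martingale. If $f\in C_c^\infty$, then $M(f)$ is square integrable, its jumps are at most $4\gamma^{-1/2}\|f\|_\infty$, and its predictable quadratic variation is $\int_0^tQ_s^\zeta(f)\,ds$, where
\begin{equation}\label{eq:bracket}
Q_s^\zeta(f)=\sum_j2D_j\la|\nabla f_j|^2,\mu_s^j\ra+\tilde\cR[\mu_s]\big((\sigma^\eta f)^2\big).
\end{equation}

\subsection{Mean field limit}
\begin{assumption}\label{A:mf}
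The family $(\bar\mu_t)_{t\le T}$ is a weakly continuous path of finite nonnegative measures, $\bar\mu_0$ has compact support, and
\begin{equation}\label{eq:mf}
\la f,\bar\mu_t\ra=\la f,\bar\mu_0\ra+\int_0^t\Big(\la\cL f,\bar\mu_s\ra+\cR[\bar\mu_s](\sigma^0f)\Big)ds,\qquad f\in C_b^2 .
\end{equation}
\end{assumption}

In the setting of \cite{HIMS}, this path is the mean-field limit of \cite{IMS}. Those papers remove the same-species diagonal from the pair integrals. That changes nothing: the reaction term is a finite signed measure, so Duhamel's formula shows that $\bar\mu_s$ has a density for $s>0$. We enlarge $C_\circ$ so that it also bounds the mass of $\bar\mu_t$.

\section{Main result: fluctuation theorem}\label{S:main}
Let $\Xi^\zeta=\sqrt\gamma(\mu^\zeta-\bar\mu)$. We write $\OP$ for a family of random variables that is bounded in probability, and $\Rightarrow$ for convergence in law.

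\begin{assumption}\label{A:initial}
The parameter $\zeta$ tends to $0$ along a sequence on which $\sqrt\gamma\,\eta\to0$, and $\|\Xi^\zeta_0\|_{-\Gamma}=\OP$.
\end{assumption}

All of our assumptions follow from those of \cite{HIMS}. The limit equation is
\begin{equation}\label{eq:limit}
\la f,\bar\Xi_t\ra=\la f,\bar\Xi_0\ra+\int_0^t\big\la(\cL+\cA+2\cB_{\bar\mu_s})f,\bar\Xi_s\big\ra\,ds+\bar M_t(f),\qquad f\in W^{\Gamma+2},
\end{equation}
and the covariance of the noise is
\begin{equation}\label{eq:cov}
\begin{gathered}
\operatorname{Cov}[\bar M_t(f),\bar M_{t'}(g)]=\int_0^{t\wedge t'}Q[\bar\mu_s](f,g)\,ds,\\
Q[\nu](f,g)=\sum_j2D_j\la\nabla f_j\cdot\nabla g_j,\nu^j\ra+\cR[\nu](\sigma^0f\,\sigma^0g).
\end{gathered}
\end{equation}
The term $\la2\cB_{\bar\mu}f,\xi\ra$ is the pairing of $\cB f$ with $\xi\otimes\bar\mu+\bar\mu\otimes\xi$. So when $f$ and $g$ each have one nonzero component, \eqref{eq:limit} and \eqref{eq:cov} are the equation and the covariance in the main theorem of \cite{HIMS}. A \emph{solution} of \eqref{eq:limit} is a path in $W^{-\Gamma-2}$ that lies in $L^1(0,T;W^{-\Gamma})$ and satisfies the equation for every $t$. The integrability condition gives the integral its meaning, since the function paired with $\bar\Xi_s$ lies only in $W^\Gamma$. The solutions considered in \cite{HIMS} satisfy it.

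\begin{theorem}\label{T:main}
Let Assumptions~\ref{A:kernel}--\ref{A:mf} and~\ref{A:initial} hold.
\begin{enumerate}
\item[(i)] There is a centered Gaussian martingale $\bar M$ with continuous paths in $W^{2-\Gamma}$ and covariance \eqref{eq:cov}. Given its path and $\bar\Xi_0\in W^{-\Gamma}$, equation \eqref{eq:limit} has exactly one solution $\bar\Xi$, and this solution is continuous in $W^{-\Gamma}$.
\item[(ii)] If $\Xi_0^\zeta\Rightarrow\bar\Xi_0$ in $W^{-\Gamma}$, then $\Xi^\zeta\Rightarrow\bar\Xi$ in $\DD(W^{-\Gamma})$, where $\bar\Xi$ solves \eqref{eq:limit} with $\bar M$ independent of $\bar\Xi_0$. The sequence $(\Xi^\zeta)$ is relatively compact in $\DD(W^{-\Gamma})$ if and only if $(\Xi_0^\zeta)$ is tight in $W^{-\Gamma}$, and all its limit points are of this form.
\item[(iii)] With no further assumption, $(\Xi^\zeta)$ is relatively compact in $\DD\big((W^{-\Gamma-1,a'})^J\big)$ for each $0\le a'<a$. Every limit point solves \eqref{eq:limit} with some $\bar\Xi_0\in W^{-\Gamma}$ independent of $\bar M$.
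\end{enumerate}
\end{theorem}

\begin{remark}\label{R:counter}
The conditions at time zero in (ii) do not follow from the assumptions of \cite{HIMS}. Take one species, no reactions, and $\bar\mu_0=\delta_0$. Let $\gamma=n^{16}$, and start with $\gamma$ particles at $0$ and $n^7$ particles at a point $x_n$ with $w(x_n)=n$. Then $\la|x|^{8a},\mu_0\ra\le1/n$ and $\Xi_0=\delta_{x_n}/w(x_n)$. This sequence tends to $0$ as a distribution, but by \eqref{eq:bessel} below its norm is a positive constant. So it has no convergent subsequence in $W^{-\Gamma}$. It is also bounded in $W^{1-\Gamma}$, so the embedding $W^{1-\Gamma}\subset W^{-\Gamma}$ used in the tightness proof of \cite{HIMS} is not compact.

If instead $\gamma=n^2$ and $n^2+(-1)^nn$ particles start at $0$, then $\Xi_0=(-1)^n\delta_0$, and there are two limit points. In both examples the initial law can be given a smooth density by moving each particle randomly by at most $1/\gamma$. This changes $\Xi_0$ by $O(\gamma^{-1/2})$ in norm.
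\end{remark}

\section{On the weighted Sobolev spaces}\label{S:sobolev}
Since $|\partial^\beta w^{\pm1}|\le C_\beta w^{\pm1}$, Leibniz's rule shows that $f\mapsto f/w$ is an isomorphism from $W^k$ onto the usual Sobolev space $H^k$. We use the norm $\|f\|_k=\|(1-\Delta)^{k/2}(f/w)\|_{L^2}$, which is equivalent to \eqref{eq:norm}, and the dual norm $\|\cdot\|_{-k}$. For integers $k>d/2+1$, and in particular for $k\ge\Gamma-2$, standard facts about $H^k$ become the following.
\begin{enumerate}
\item[(S1)] Multiplication by $g\in C_b^k$ has norm at most $C\|g\|_{C_b^k}$ on $W^{\pm k}$. Also $C_b^k\subset W^k$, because $2a>d$.
\item[(S2)] By the Sobolev embedding, $\delta_x$ and $\partial_i\delta_x$ are continuous $W^{-k}$-valued functions of $x$, with norms at most $Cw(x)$. Hence $\|\nu\|_{-k}\le C|\nu|_w$. Finite linear combinations of point masses, which we call \emph{atomic}, are dense in $W^{-k}$, since only $f=0$ annihilates them all.
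\item[(S3)] The Bessel kernel $G_k$ of $(1-\Delta)^{-k}$ is continuous and positive, being an average of heat kernels. So if all $c_i\ge0$, then
\begin{equation}\label{eq:bessel}
\Big\|\sum_ic_i\delta_{x_i}\Big\|_{-k}^2=\sum_{i,i'}c_ic_{i'}w(x_i)w(x_{i'})G_k(x_i-x_{i'})\ge G_k(0)\sum_ic_i^2w(x_i)^2,
\end{equation}
where the double sum runs over pairs of the same species.
\end{enumerate}
Vector-valued integrals are Bochner integrals. All the spaces are separable, so measurability can be checked by pairing with point masses or with test functions.

\begin{lemma}\label{L:affine}
On $W^\Gamma$, the heat semigroup $P_t=e^{t\cL}$ is strongly continuous, $\|\cA\|\le C$, and $\|\cB_\nu\|\le C|\nu|_w$.
\end{lemma}

\begin{proof}
For each $\theta\in\R$ and each component $f_j$ we have
\begin{equation}\label{eq:affine}
\|f_j(\theta\,\cdot+z)\|_\Gamma\le C_\theta\,w(z)\|f\|_\Gamma,\qquad z\in\R^d .
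\end{equation}
For $\theta\neq0$, insert $1/w(x)\le C_\theta w(z)/w(\theta x+z)$ into \eqref{eq:norm} and change variables. For $\theta=0$ the function is the constant $f_j(z)$, and (S1) and (S2) apply.

The operator $P_t$ is a Gaussian average of translations, so by \eqref{eq:affine} it is bounded uniformly for $t\le T$. For $f\in C_c^\infty$, the map $t\mapsto P_tf$ is $C^1$ in every $H^k\subset W^k$. Strong continuity follows by density.

Now freeze the mark and one reactant $x$ of a bimolecular reaction. As a function of the other reactant, $\sigma_\ell^0f$ is a sum of at most four terms $\pm f_j(\theta\,\cdot+z)$, with $\theta$ in a fixed finite set and $w(z)\le Cw(x)(1+\sum_rw(z_r))$. Apply \eqref{eq:affine}, multiply by $\kappa_\ell$ using (S1), and average over the mark. This gives $\|\cB f(x,\cdot)\|_\Gamma\le Cw(x)\|f\|_\Gamma$, which we integrate against $|\nu|$. The same argument with no frozen reactant bounds $\cA$.
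\end{proof}

\begin{lemma}\label{L:linear}
Let $(\nu_s)$ be a measurable family of measures with $\sup_s|\nu_s|_w\le\Lambda$. Let $\xi\in W^{-\Gamma}$, $m\in\DD(W^{2-\Gamma})$ and $r\in L^1(0,T;W^{-\Gamma})$. Then the equation
\begin{equation}\label{eq:linear}
X_t=\xi+\int_0^t\Big((\cL+\cA+\cB_{\nu_s})^*X_s+r_s\Big)ds+m_t\quad\text{in }W^{-\Gamma-2},\qquad t\le T,
\end{equation}
has exactly one solution that lies in $L^1(0,T;W^{-\Gamma})$. The path $X-m$ is continuous in $W^{-\Gamma}$, and
\begin{equation}\label{eq:stab}
\sup_{t\le T}\|X_t-m_t\|_{-\Gamma}\le Ce^{C\Lambda}\Big(\|\xi\|_{-\Gamma}+\int_0^T\big(\|m_s\|_{2-\Gamma}+\|r_s\|_{-\Gamma}\big)ds\Big).
\end{equation}
\end{lemma}

\begin{proof}
For $U=X-m$ the equation reads $U_t=\xi+\int_0^t(\cL^*U_s+h_s)\,ds$, where
\[
h_s=(\cA+\cB_{\nu_s})^*(U_s+m_s)+\cL^*m_s+r_s .
\]
Since $\cL^*$ maps $W^{2-\Gamma}$ boundedly to $W^{-\Gamma}$, the function $h$ is integrable in $W^{-\Gamma}$ whenever $U$ is. The equation is then equivalent to
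\begin{equation}\label{eq:mild}
U_t=P_t^*\xi+\int_0^tP_{t-s}^*h_s\,ds .
\end{equation}
For one direction, differentiate $s\mapsto\la P_{t-s}f,U_s\ra$ with $f\in C_c^\infty$. For the other, use $P_tf=f+\int_0^tP_s\cL f\,ds$ and Fubini's theorem.

The adjoint of a strongly continuous semigroup on a Hilbert space is strongly continuous, so the right side of \eqref{eq:mild} is continuous in $t$. By Lemma~\ref{L:affine}, \eqref{eq:mild} is a linear Volterra equation in $W^{-\Gamma}$ whose kernel has norm at most $C(1+\Lambda)$. Picard iteration gives existence, and Gronwall's inequality gives \eqref{eq:stab} and uniqueness.
\end{proof}

\section{Proof of the fluctuation theorem, Theorem~\ref{T:main}}\label{S:proof}
We first bound the moments, the martingale and the fluctuation process, in that order. We then pass to the limit in the martingale and transfer the convergence to $\Xi$. We write $\E_0$ for conditional expectation given $\cF_0$.

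\subsection{Moment bounds}
For $R\ge0$ let
\[
\phi_R=\frac{v^{2a+1}}{R+v}.
\]
Thus $\phi_0=w^2$, and for large $R$ the function $\phi_R$ measures the tail of $w^2$. The constants $C$ below do not depend on $R$.

\begin{lemma}\label{L:initial}
We have $\la w^2,\mu_0^\zeta\ra=\OP$. If $(\Xi_0^\zeta)$ is tight in $W^{-\Gamma}$, then $\la\phi_R,\mu_0^\zeta\ra\to0$ in probability as $R\to\infty$, uniformly in $\zeta$.
\end{lemma}

\begin{proof}
Let $\chi_n=\chi(\cdot/n)$, where $\chi$ is smooth, takes values in $[0,1]$, vanishes for $|x|\le1$, and equals $1$ for $|x|\ge2$. For large $n$ we have $\chi_n\bar\mu_0=0$, and hence $\chi_n\Xi_0=\gamma^{-1/2}\sum_i\chi_n(X_i)\delta_{X_i}$, a sum over the initial particles. By \eqref{eq:bessel}, $\la\chi_n^2w^2,\mu_0\ra\le C\|\chi_n\Xi_0\|_{-\Gamma}^2$. Splitting at $|x|=2n$ gives
\[
\la\phi_R,\mu_0\ra\le\frac{Cn^{2a+1}}{R+1}+C\|\chi_n\Xi_0\|_{-\Gamma}^2 .
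\]
The multipliers $\chi_n$ are uniformly bounded by (S1), so $R=0$ gives the first claim. They eventually vanish on each atomic element, so they tend to $0$ uniformly on compact subsets of $W^{-\Gamma}$. Choosing $n$ and then $R$ gives the second claim.
\end{proof}

\begin{lemma}\label{L:moments}
For $0\le\eta\le1$ and every $\nu\ge0$ of mass at most $C_\circ$,
\begin{equation}\label{eq:Rphi}
\cR[\nu]\Big(\sum_r\phi_R(y_r^\eta)+\sum_i\phi_R(x_i)\Big)\le C\la\phi_R,\nu\ra .
\end{equation}
Moreover,
\[
\E_0\la\phi_R,\mu_t\ra\le C\la\phi_R,\mu_0\ra,\qquad\sup_{t\le T}\la w^2,\mu_t\ra=\OP,\qquad\sup_{t\le T}\la w^2,\bar\mu_t\ra<\infty .
\]
\end{lemma}

\begin{proof}
Let $p=2a+1$, $q\in\{1,p\}$, $h(s)=s^p/(R+s^q)$ and $\phi=h(v)$. On $[1,\infty)$ the function $h$ is nondecreasing, $h(\lambda s)\le\lambda^ph(s)$ for $\lambda\ge1$, and $|h'|+|h''|\le Ch$. Hence $|\cL\phi|\le C\phi$, and \eqref{eq:growth} gives $\Em\phi(y_r^\eta)\le C\sum_i\phi(x_i)$. Since the kernels and the mass are bounded, \eqref{eq:Rphi} holds for $\phi$. So with $f=\phi$ the drifts in \eqref{eq:ito} and \eqref{eq:mf} are at most $C\la\phi,\mu_s\ra$ and $C\la\phi,\bar\mu_s\ra$.

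For $q=1$ we have $\phi=\phi_R$, and $e^{-Ct}\la\phi_R,\mu_t\ra$ is a nonnegative local supermartingale. Conditionally on $\cF_0$ it is therefore a supermartingale, which gives the first bound. The maximal inequality and Lemma~\ref{L:initial} give the second.

For $q=p$ we have $\phi\in C_b^2$, so Gronwall's inequality in \eqref{eq:mf} gives $\la\phi,\bar\mu_t\ra\le C\la\phi,\bar\mu_0\ra$. Multiply by $R$ and let $R\to\infty$. Since $R\phi\uparrow v^p\ge w^2$ and $\bar\mu_0$ has compact support, the third bound follows.
\end{proof}

In particular, $\Lambda^\zeta:=\sup_{s\le T}|\mu_s+\bar\mu_s|_w=\OP$.

\subsection{Bounds on the martingale and on the fluctuation process}
Apply the Gram--Schmidt procedure in $W^{\Gamma-2}$ to a sequence in $C_c^\infty$ that is dense in $W^{\Gamma+2}$. This gives an orthonormal basis $(e_p)_{p\geq1}\subset C_c^\infty$ of $W^{\Gamma-2}$ whose span is dense in $W^{\Gamma+2}$. Let $(e_p^*)$ be the dual basis of $W^{2-\Gamma}$, and let $\Pi_N$ be the projection onto its first $N$ elements.

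\begin{lemma}\label{L:mart}
For each $R\ge0$ there is an integer $N(R)$, independent of $\zeta$ and with $N(0)=0$, such that
\begin{equation}\label{eq:tail}
\E_0\sum_{p>N(R)}\sup_{t\le T}M_t(e_p)^2\le C\la\phi_R,\mu_0\ra .
\end{equation}
Hence $M=\sum_pM(e_p)e_p^*$ has paths in $\DD(W^{2-\Gamma})$, and $\sup_t\|M_t\|_{2-\Gamma}=\OP$. The Gaussian martingale $\bar M$ of Theorem~\ref{T:main}(i) exists, and $\Pi_N\bar M\to\bar M$ uniformly on $[0,T]$ almost surely.
\end{lemma}

\begin{proof}
Let $\tau_N=\sum_{p>N}(e_p^2+|\nabla e_p|^2)$. By Parseval's identity and (S2), the function
\[
\tau_0(x)=\|\delta_x\|_{2-\Gamma}^2+\sum_i\|\partial_i\delta_x\|_{2-\Gamma}^2
\]
is continuous and at most $Cw(x)^2$. By Dini's theorem, $\tau_N\to0$ uniformly on $\{v\le R\}$. On this set $\phi_R\ge1/(R+1)$, and off it $\phi_R\ge w^2/2$. So $\tau_{N(R)}\le C\phi_R$ for some $N(R)$, and we may take $N(0)=0$.

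Since $(\sigma^\eta f)^2\le4\big(\sum_rf(y_r^\eta)^2+\sum_if(x_i)^2\big)$, it follows from \eqref{eq:bracket} and \eqref{eq:Rphi} that
\[
\sum_{p>N(R)}Q_s^\zeta(e_p)\le C\la\phi_R,\mu_s\ra .
\]
Doob's inequality and Lemma~\ref{L:moments} give \eqref{eq:tail}. The case $R=0$ shows that the series for $M$ converges uniformly in $t$, and with Lemma~\ref{L:initial} it gives the bound on $M$.

Let $\bar M(e_p)$, $p\ge1$, be jointly Gaussian centered continuous martingales with covariances \eqref{eq:cov}. The same computation gives $\sum_pQ[\bar\mu_s](e_p,e_p)\le C\la w^2,\bar\mu_s\ra\le C$. So $\bar M=\sum_p\bar M(e_p)e_p^*$ converges uniformly almost surely. It also gives $Q[\bar\mu_s](f,f)\le C\|f\|_{\Gamma-2}^2$, so \eqref{eq:cov} extends to all $f,g\in W^{\Gamma-2}$.
\end{proof}

\begin{lemma}\label{L:bound}
Almost surely, $\Xi$ solves \eqref{eq:linear} with $\xi=\Xi_0$, $m=M$, $\nu_s=\mu_s+\bar\mu_s$, and a remainder that satisfies
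\begin{equation}\label{eq:rem}
\sup_{s\le T}\|r_s\|_{-\Gamma}\le C(\sqrt\gamma\,\eta+\gamma^{-1/2})\Lambda^\zeta .
\end{equation}
Consequently $\sup_{t\le T}\|\Xi_t\|_{-\Gamma}=\OP$.
\end{lemma}

\begin{proof}
By \eqref{eq:sym},
\[
\sqrt\gamma\,\big(\cR[\mu_s]-\cR[\bar\mu_s]\big)(\sigma^0f)=\la(\cA+\cB_{\mu_s+\bar\mu_s})f,\Xi_s\ra .
\]
Subtracting \eqref{eq:mf} from \eqref{eq:ito} therefore gives \eqref{eq:linear}, tested against each $e_p$, with
\[
\la f,r_s\ra=\sqrt\gamma\,\tilde\cR[\mu_s](\sigma^\eta f-\sigma^0f)-\gamma^{-1/2}\int\cB f(x,x)\,\mu_s(dx).
\]
By (S2), \eqref{eq:growth} and the mean value theorem,
\[
\Em|\sigma^\eta f-\sigma^0f|\le C\eta\|f\|_\Gamma\sum_iw(x_i),\qquad|\cB f(x,x)|\le C\|f\|_\Gamma\,w(x).
\]
This proves \eqref{eq:rem}. Since $\|\Xi_s\|_{-\Gamma}\le C\sqrt\gamma\,\Lambda^\zeta$ and the span of the $e_p$ is dense in $W^{\Gamma+2}$, the path $\Xi$ is the solution given by Lemma~\ref{L:linear}. Now apply \eqref{eq:stab}, Assumption~\ref{A:initial} and Lemma~\ref{L:mart}.
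\end{proof}

\subsection{Convergence of the martingale}
We use the martingale central limit theorem in the following form \cite[Theorem~7.1.4]{EK}. Consider square integrable $\R^N$-valued martingales that start at $0$ and whose jumps are bounded by constants tending to $0$. Suppose that their predictable covariation matrices are continuous and converge in probability, for each $t$, to a continuous deterministic function $c(t)$. Then the martingales converge in law in $\DD(\R^N)$ to the centered continuous Gaussian martingale with covariance $c(t\wedge t')$.

\begin{lemma}\label{L:clt}
\textup{(a)} If the variables $g^\zeta$ are $\cF_0$-measurable with values in $[1,2]$, and $F$ is bounded and continuous on $\DD(W^{2-\Gamma})$, then for every $N$
\[
\E[g^\zeta F(\Pi_NM^\zeta)]-\E[g^\zeta]\,\E F(\Pi_N\bar M)\to0 .
\]
\textup{(b)} If $\Xi_0^\zeta\Rightarrow\bar\Xi_0$ in $W^{-\Gamma}$, then $(\Xi_0^\zeta,M^\zeta)\Rightarrow(\bar\Xi_0,\bar M)$ in $W^{-\Gamma}\times\DD(W^{2-\Gamma})$, with $\bar\Xi_0$ and $\bar M$ independent.
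\end{lemma}

\begin{proof}
(a) By Lemma~\ref{L:bound}, $\|\mu_s-\bar\mu_s\|_{-\Gamma}\to0$ in probability. Since $C_b^\Gamma\subset W^\Gamma$, the measures $\mu_s$ converge weakly to $\bar\mu_s$ in probability. Let $f\in C_c^\infty$. Then $Q[\nu](f,f)$ is a sum of integrals of bounded continuous functions against $\nu$ and $\nu^{\otimes2}$, and
\[
|Q_s^\zeta(f)-Q[\mu_s](f,f)|\le C_f(\eta+1/\gamma).
\]
By bounded convergence, $\int_0^tQ_s^\zeta(f)\,ds\to\int_0^tQ[\bar\mu_s](f,f)\,ds$ in probability. The covariations converge by polarization. These limits also hold under the measures $g^\zeta\,d\BP/\E g^\zeta$. Their densities are bounded and $\cF_0$-measurable, so the $M(e_p)$ remain martingales with the same covariations. The martingale central limit theorem under these measures gives (a).

(b) Take $g^\zeta=g(\Xi_0^\zeta)$ with $g$ continuous. By linearity, (a) extends to all bounded continuous $g$, and so $(\Xi_0^\zeta,\Pi_NM^\zeta)\Rightarrow(\bar\Xi_0,\Pi_N\bar M)$ with independent components. For $N\ge N(R)$, \eqref{eq:tail} gives
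\[
\BP\Big(\sup_t\|M_t^\zeta-\Pi_NM_t^\zeta\|_{2-\Gamma}>\eps\Big)\le\E\big[1\wedge C\eps^{-2}\la\phi_R,\mu_0^\zeta\ra\big].
\]
By Lemma~\ref{L:initial}, the right side tends to $0$ as $R\to\infty$, uniformly in $\zeta$. Since also $\Pi_N\bar M\to\bar M$, we may let $N\to\infty$ \cite[Theorem~3.2]{Bil}.
\end{proof}

\subsection{Uniqueness and passage to the limit}
\begin{proof}[Proof of Theorem~\ref{T:main}(i) and (ii)]
Equation \eqref{eq:limit} is \eqref{eq:linear} with $\nu_s=2\bar\mu_s$, $r=0$ and $m=\bar M$. So (i) follows from Lemmas~\ref{L:linear}, \ref{L:moments} and~\ref{L:mart}.

Let $\Psi(\xi,m)$ be the solution of \eqref{eq:linear} with $\nu_s=2\bar\mu_s$ and $r=0$. The linear map
\[
\Psi:W^{-\Gamma}\times\DD(W^{2-\Gamma})\to\DD(W^{-\Gamma})
\]
is continuous. Indeed, Skorokhod convergence of $m$ implies convergence in $L^1$, so by \eqref{eq:stab} the continuous paths $\Psi(\xi,m)-m$ converge uniformly. Suppose that $\Xi_0^\zeta\Rightarrow\bar\Xi_0$. Then Lemma~\ref{L:clt}(b) gives
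\[
Y^\zeta:=\Psi(\Xi_0^\zeta,M^\zeta)\Rightarrow\Psi(\bar\Xi_0,\bar M)=\bar\Xi .
\]

It remains to compare $\Xi$ with $Y$. By Lemma~\ref{L:bound}, their difference solves \eqref{eq:linear} with $\xi=0$, $m=0$, $\nu_s=\mu_s+\bar\mu_s$, and forcing term $r_s+\cB^*_{\mu_s-\bar\mu_s}Y_s$. Hence
\begin{equation}\label{eq:compare}
\sup_t\|\Xi_t-Y_t\|_{-\Gamma}\le Ce^{C\Lambda^\zeta}\sup_s\Big(\|r_s\|_{-\Gamma}+\|\cB^*_{\mu_s-\bar\mu_s}Y_s\|_{-\Gamma}\Big).
\end{equation}
Fix $\eps>0$. Since $(Y^\zeta)$ is tight, there is a compact subset of $W^{-\Gamma}$ that, for each $\zeta$, contains the whole path $Y^\zeta$ with probability at least $1-\eps$. Cover it by finitely many balls of radius $\eps$ with atomic centers $\xi_1,\dots,\xi_n$. If $Y_s$ lies in the $i$th ball, the symmetry in \eqref{eq:sym} gives
\begin{equation}\label{eq:swap}
\cB^*_{\mu_s-\bar\mu_s}Y_s=\cB^*_{\mu_s-\bar\mu_s}(Y_s-\xi_i)+\gamma^{-1/2}\cB^*_{\xi_i}\Xi_s .
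\end{equation}
By Lemma~\ref{L:affine}, the norm of this expression is at most
\[
C\eps\Lambda^\zeta+C\gamma^{-1/2}\max_i|\xi_i|_w\,\sup_t\|\Xi_t\|_{-\Gamma}.
\]
Both $\Lambda^\zeta$ and $\sup_t\|\Xi_t\|_{-\Gamma}$ are $\OP$. Letting $\zeta\to0$ and then $\eps\to0$, and using \eqref{eq:rem}, we see that the right side of \eqref{eq:compare} tends to $0$ in probability. Therefore $\Xi^\zeta\Rightarrow\bar\Xi$ in $\DD(W^{-\Gamma})$.

If $(\Xi_0^\zeta)$ is tight, every subsequence has a further subsequence to which this result applies. Conversely, evaluation at $t=0$ is continuous on $\DD(W^{-\Gamma})$, so relative compactness of $(\Xi^\zeta)$ implies tightness of $(\Xi_0^\zeta)$.
\end{proof}

\appendix
\section{Initial fluctuations that are only bounded}
\begin{proof}[Proof of Theorem~\ref{T:main}(iii)]
Lemmas~\ref{L:bound} and~\ref{L:clt}(a) did not use tightness of $(\Xi_0^\zeta)$. By the first of them, $(\Xi,M)$ satisfies \eqref{eq:limit} for $f=e_p$ up to the error
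\begin{equation}\label{eq:error}
\int_0^t\big(\la e_p,r_s\ra+\la\cB_{\mu_s-\bar\mu_s}e_p,\Xi_s\ra\big)ds .
\end{equation}
Since $\cB e_p\in C_b^\Gamma(\hat P^2)$ and $w^{-2}$ is integrable, $b(x)=\cB e_p(x,\cdot)$ is a bounded continuous function from $\hat P$ to $W^\Gamma$. Moreover,
\[
\|\cB_\nu e_p\|_\Gamma^2=\iint(b(x),b(x'))_{W^\Gamma}\,\nu(dx)\nu(dx').
\]
For $\nu=\mu_s-\bar\mu_s$ this is bounded, and it tends to $0$ in probability because $\mu_s\to\bar\mu_s$ weakly. With Lemma~\ref{L:bound}, it follows that \eqref{eq:error} tends to $0$ in probability, uniformly in $t$.

By Lemma~\ref{L:bound} again, each path $\la e_p,\Xi\ra-M(e_p)$ has an initial value and a Lipschitz constant that are $\OP$. So the countable family consisting of the processes $\la e_p,\Xi\ra$ and $M(e_p)$ and the variable $\sup_t\|\Xi_t\|_{-\Gamma}$ is tight, and the processes have continuous limits. Given any subsequence, Skorokhod's representation theorem lets us assume that this family converges almost surely along a further subsequence, uniformly in time. Then, for all $t$, the $\Xi_t$ converge weakly and boundedly in $W^{-\Gamma}$ to some $\bar\Xi_t$. Passing to the limit shows that $\bar\Xi$ satisfies \eqref{eq:limit} for each $e_p$, and hence for all $f\in W^{\Gamma+2}$. Lemma~\ref{L:clt}(a), with $g^\zeta$ a continuous function of finitely many $\la e_p,\Xi_0^\zeta\ra$, shows that $\bar\Xi_0$ and $\bar M$ are independent.

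Finally, let $V=(W^{-\Gamma-1,a'})^J$. The embedding $W^{-\Gamma}\subset V$ is compact, by Rellich's theorem, the fact that $v^{a'-a}\to0$ at infinity, and duality. So a bounded sequence in $W^{-\Gamma}$ whose pairings with every $e_p$ tend to $0$ converges to $0$ in $V$. Applying this to $\Xi^\zeta_{t_\zeta}-\bar\Xi_{t_\zeta}$, for arbitrary times $t_\zeta$, gives $\sup_t\|\Xi_t^\zeta-\bar\Xi_t\|_V\to0$.
\end{proof}

\end{document}
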